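# Global invertibility from weak approximate invertibility on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krömer proved that an orientation-preserving Sobolev map is injective almost everywhere if its trace is a uniform limit of injective maps. In dimension $d\ge3$ we replace uniform convergence by weak convergence in $W^{1,q}(\Omega)$, $q>d-1$, or in $W^{1,q}(\partial\Omega)$, $q>d-2$, provided the limit does not collapse a separating part of the boundary to a point. The trace may be discontinuous or unbounded. In every dimension the exponent $d-1$ is optimal, and the proviso cannot be dropped. The degree is not continuous under these convergences. We determine it instead from a polynomial identity related to triple linking numbers.

## 1. Results

Throughout, $d\ge3$, $n=d-1$, and $\Omega\subset\mathbb R^d$ is a bounded Lipschitz domain with connected boundary $M$. An *embedding* is a continuous injective map $M\to\mathbb R^d$.

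### 1.1. What was known

Let $y\in W^{1,p}(\Omega;\mathbb R^d)$ have trace $g$ and $\det\nabla y>0$ a.e.

Ball [1] proved that $y$ is injective a.e. if $p>d$ and $g$ has a continuous extension that is injective in $\Omega$. Krömer [11] showed that it suffices for $g$ to be a **uniform** limit of embeddings. His key theorem says that the degree of such a $g$ takes values in $\{0,\sigma\}$, for a fixed sign $\sigma$. For $p=d$ he imposes uniform approximability on a sequence of interior surfaces.

The best later result I know is due to Mora-Corral and Mur-Callizo [13]. They keep uniform approximability and allow $p>d-1$, within the class $\overline{\mathcal A}_p$ of Henao, Mora-Corral and Oliva [8]. Maps in this class have $g\in W^{1,p}(M)$ and $\det\nabla y\in L^1$. They satisfy the divergence identities up to the boundary, and in particular
$$
\int_\Omega(\operatorname{div}Z)(y)\det\nabla y\,dx=\int_M Z(g)\cdot(\operatorname{cof}\nabla_{\rm tan}g)\mathbf n\,d\mathcal H^{n}
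\qquad\text{for } Z\in C_c^1(\mathbb R^d;\mathbb R^d). \tag{1}
$$

These theorems need a continuous trace and rest on the continuity of the degree under uniform convergence. Uniform convergence on hypersurfaces also underlies the recent fractional theory in [9]. Without it the degree jumps: a weak $W^{1,2}$ limit of homeomorphisms in $\mathbb R^3$ can have degree $-1$ on spheres (Conti and De Lellis [6]), and indeed any degree (Bouchala, Hencl and Zhu [2]). The positive result of [3] for small exponents requires approximating maps that are injective in all of $\Omega$.

### 1.2. What is new

Let $X=W^{1-1/d,d}(M)$ be the trace space of $W^{1,d}(\Omega)$. By the Sobolev embedding theorem, $W^{1,d-1}(M)\hookrightarrow X$. We use precise representatives: $g(x)$ is the limit of the means of $g$ over $M\cap B(x,r)$ when this limit exists, and is $0$ otherwise.

Write $\mathcal H^1_\infty(A)=\inf\{\sum\operatorname{diam}A_i:A\subset\bigcup A_i\}$.

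**Definition.** We say that $\varphi_k\to g$ *in content* if $\mathcal H^1_\infty\{|\varphi_k-g|>\varepsilon\}\to0$ for every $\varepsilon>0$.

A map $g\in X$ is *pinched* if $|g-z|=|w|$ a.e. for some $z\in\mathbb R^d$ and some real-valued $w\in X$ that takes both signs on sets of positive measure.

A map $g\in X$ is unpinched if all its fibres are $\mathcal H^{d-2}$-null. It is also unpinched if it is continuous and no fibre disconnects $M$ (Remark 6).

**Hypothesis (H).** There are embeddings $\varphi_k\to g$ in content, and at least one of the following holds.

- **(a)** The map $g$ is continuous, and $(\varphi_k)$ is equicontinuous at each point of each fibre $g^{-1}(z)$ that disconnects $M$.
- **(b)** The map $g$ belongs to $X$ and is unpinched.
- **(c)** The convergence is strong in $X$.

Uniform limits of embeddings satisfy (a).

**Theorem 1.** Let $y\in W^{1,1}(\Omega;\mathbb R^d)$ have trace $g$ and $\det\nabla y>0$ a.e. Assume that either

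- **(I)** $y\in W^{1,d}(\Omega;\mathbb R^d)$; or
- **(II)** $g\in W^{1,d-1}(M)$, $\det\nabla y\in L^1$, and (1) holds.

If $g$ satisfies (H), then $y$ is injective a.e.

For $d\ge3$ this contains the injectivity theorems for uniformly approximable traces in [11] and [13]. It includes the endpoint class $\overline{\mathcal A}_{d-1}$, and it treats $W^{1,d}$ with no extra boundary regularity. In case (I) the conclusion is equivalent to the Ciarlet–Nečas condition, from which the other conclusions of Ball's theorem are derived in [11, §6].

The class of admissible maps is strictly larger than before. For example, $x\mapsto x+\log\log(1/|x|)e_d$ on $\{|x|<1/10,\ x_d<0\}$ satisfies (I) and, by truncation, (c). Its trace is unbounded.

Theorem 1 follows from an extension of Krömer's degree theorem. Here $\deg(g,a)$ is the Brouwer degree on $\Omega$, and $\operatorname{Deg}g$ is its standard extension to $X$, recalled in §2.

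**Theorem 2.** Let $g$ satisfy (H). There is $\sigma\in\{\pm1\}$ such that:

1. in case (a), $\deg(g,a)\in\{0,\sigma\}$ for every $a\notin g(M)$;
2. in all three cases, if $g\in X$, then $\operatorname{Deg}g\in\{0,\sigma\}$ a.e.

The main consequence concerns weak convergence.

**Corollary 3.** Let $y$ satisfy (I) or (II), with $\det\nabla y>0$ a.e. and unpinched trace $g$. Then $y$ is injective a.e. in each of the following cases.

1. For some $q>d-1$, $y$ is a weak $W^{1,q}(\Omega)$ limit of maps whose traces are embeddings.
2. For some $q>d-2$, $g$ is a weak $W^{1,q}(M)$ limit of embeddings.

The approximating maps need not be injective or orientation-preserving inside $\Omega$.

**Theorem 4 (sharpness).** For every $d\ge3$ there are examples of both types below. Each consists of a domain $\Omega$ as above, a Lipschitz map $y$ with $\det\nabla y>0$ a.e. that is **not** injective a.e., and Lipschitz maps $y_k$ that are injective on $M$.

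1. We have $y_k\rightharpoonup y$ in $W^{1,d}(\Omega)$ and in $W^{1,d-1}(M)$. The convergence is locally uniform off one boundary point.
2. No fibre of $y|_M$ disconnects $M$, we have $y_k\rightharpoonup y$ in $W^{1,d-1}(\Omega)$, and the traces are bounded in $W^{1,d-2}(M)$. The convergence is locally uniform off a line segment.

So the condition on pinching cannot be omitted, and the exceptional sets cannot be allowed to have merely bounded content. The first exponent in Corollary 3 is optimal for $d\ge3$, and the second is optimal for $d\ge4$. Krömer's degree theorem also covers $d=2$ and non-Lipschitz domains, about which nothing new is claimed here.

**Idea of the proof.** An embedding $\varphi_k$ is close to $g$ on a fine grid in $M$, but each cell may carry a large bubble. The images of the cells are disjoint, so the linking and triple linking numbers of their boundaries should vanish. We express this with differential forms. Up to a fixed sign, each value $\nu$ of the degree turns out to satisfy
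$$
(1+t\nu)^d-1=\nu\big[(1+t(\lambda+1))^d-(1+t\lambda)^d\big]\qquad\text{for all }t\in\mathbb R,
$$
where $\lambda$ records the bubbles. The quadratic and cubic coefficients force $\nu\in\{0,\pm1\}$.

Ordinary linking numbers were used for Sobolev homeomorphisms by Hencl and Malý [10]. Our computation is motivated by the Seifert surface formula of Mellor and Melvin [12], but does not rely on it.

## 2. Preliminaries

Let $\varphi$ be an embedding. The Jordan separation theorem and the multiplication formula for the degree give the following facts [7, Theorems 3.29 and 2.10]; see also [11, §4]. The set $\mathbb R^d\setminus\varphi(M)$ has exactly one bounded component $E$. There is a sign $\sigma_0$ such that
$$
\deg(\Phi\circ\varphi,a)=\sigma_0\deg(\Phi,E,a) \tag{2}
$$
for every continuous $\Phi:\mathbb R^d\to\mathbb R^d$ and every $a\notin\Phi(\varphi(M))$.

For $g\in X$, take an extension $Y\in W^{1,d}(\Omega;\mathbb R^d)$. The area formula gives an integer-valued function $\operatorname{Deg}g\in L^1(\mathbb R^d)$ with
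$$
\int_{\mathbb R^d}\phi\,\operatorname{Deg}g=\int_\Omega\phi(Y)\det\nabla Y\qquad\text{for }\phi\in C_c(\mathbb R^d). \tag{3}
$$
For Lipschitz $Y$ this function is the Brouwer degree. It does not depend on $Y$, as one sees by approximating one extension by smooth maps and the difference of two extensions by test functions. Since there is a bounded linear extension operator, convergence in $X$ implies convergence of $\operatorname{Deg}$ in distributions.

For $f\in W^{s,q}(M)$, let $f_r(x)$ be the mean of $f$ over $M\cap B(x,r)$, and put
$$
[f]_A^q=\iint_{(A\cap M)^2}\frac{|f(x)-f(x')|^q}{|x-x'|^{n+sq}}.
$$
We need a standard capacity-type estimate.

**Lemma 5.** Let $0<s<1<q<\infty$ and $\beta:=sq-n+1>0$. For $A\subset M$ and $0<r\le1$, with $A_r$ the $r$-neighbourhood of $A$,
$$
\mathcal H^1_\infty\{x\in A:|f(x)-f_r(x)|>\varepsilon\}\le C\varepsilon^{-q}r^\beta[f]^q_{A_r}. \tag{4}
$$
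Consequently, a bounded sequence in $W^{s,q}(M)$ that converges in $L^1$ also converges in content.

*Proof.* Let $o(x,\rho)$ be the mean oscillation of $f$ on $M\cap B(x,\rho)$. Hölder's inequality gives
$$
o(x,\rho)^q\le C\rho^{\beta-1}[f]^q_{B(x,\rho)}. \tag{5}
$$
Suppose $o(x,\rho)\le c\varepsilon(\rho/r)^{\beta/q}$ for all $\rho=2^{-m}r$, $m\ge 0$, where $c$ is small. Telescoping shows that the means at $x$ converge and that $|f(x)-f_r(x)|\le\varepsilon$.

Each point of the set in (4) therefore has a radius $\rho\le r$ with $\rho\le C\varepsilon^{-q}r^\beta[f]^q_{B(x,\rho)}$. The Vitali covering lemma gives (4).

For the last assertion, the means at a fixed radius $r$ converge uniformly. Apply (4) to the sequence and to its limit, and then let $r\to0$. ∎

By countable subadditivity, a sequence converging in content has a subsequence that converges uniformly outside sets of arbitrarily small content.

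**Remark 6.** Lipschitz functions are dense in $X$. Hence each member of $X$ is continuous on almost every coordinate line of a chart. If $|w|=|g-z|$ a.e., then on almost every such line $w$ keeps its sign along segments that avoid $g^{-1}(z)$.

If this fibre is $\mathcal H^{n-1}$-null, almost every line avoids it, so the sign of $w$ is a.e. constant on $M$. If $g$ is continuous, the sign is a.e. constant on each component of $M\setminus g^{-1}(z)$. This proves the two criteria stated in §1.2.

## 3. Grids on the boundary

In §§3–5 we assume (H) with (a) or (b). After passing to a subsequence, $\varphi_k\to g$ uniformly outside sets of arbitrarily small content.

### 3.1. Construction

For $p\in M$ and small $t$, let $D(p,t)\subset M$ be the part of a Lipschitz graph chart that lies over the $n$-ball of radius $t$ centred below $p$. With a uniform constant $\Lambda\ge1$,
$$
M\cap B(p,t)\subset D(p,t)\subset B(p,\Lambda t).
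$$
The boundary $S(p,t)$ of this disc is a topological $(n-1)$-sphere. It is connected and has diameter at least $2t$.

The radii $t$ for which $S(p,t)$ meets a set $A$ have outer measure at most $\mathcal H^1_\infty(A)$. Thus $\varphi_k\to g$ uniformly on $S(p,t)$ for almost every $t$.

Fix $r_0$ so small that no two discs of radius at most $2r_0$ cover $M$, and put $r_l=r_0(4\Lambda)^{-l}$. At each *level* $l\ge0$ choose a maximal $r_l/2$-separated set of centres $p_i$. Choose radii $t_i\in(r_l,2r_l)$ such that $\varphi_k\to g$ uniformly on $S_i=S(p_i,t_i)$. In particular, $g|_{S_i}$ is continuous. Write $D_i=D(p_i,t_i)$.

If $g\in X$, we make one more requirement on the radii. Take $q=d$ and $sd=n-\frac12$, so that $\beta=\frac12$. Put
$$
Q_i=M\cap B(p_i,4\Lambda r_l),\qquad \varepsilon_i^d=r_l^{-1/2}[g]_{Q_i}^d .
$$
Let $g_{Q_i}$ be the mean of $g$ on $Q_i$. By (5), the mean oscillation on $Q_i$ is at most $C\varepsilon_i$. By (4), $|g-g_{Q_i}|\le C\varepsilon_i$ on $M\cap B(p_i,2\Lambda r_l)$ outside a set of content at most $r_l/2$. We may therefore require
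$$
|g-g_{Q_i}|\le C\varepsilon_i\quad\text{on }S_i. \tag{6}
$$
For fixed $x\ne x'$, the sum of $r_l^{-1/2}$ over all $Q_i$ of all levels that contain both points is at most $C|x-x'|^{-1/2}$. Hence
$$
\sum_i\varepsilon_i^d\le C\iint_{M^2}\frac{|g(x)-g(x')|^d}{|x-x'|^{2n}}<\infty. \tag{7}
$$

Finally, discard each disc whose closure lies in another disc of the same level. Let $I_l$ index the remaining discs of level $l$. They have bounded overlap, and every set $M\cap B(x,r_l/2)$ lies in one of them.

**Lemma 7.**

1. If $S_m$ meets $\overline D_i$, and the level of $i$ is at least that of $m$, then $S_m$ meets $S_i$.
2. If $A\subset M$ is connected, so is the union of the $S_i$ with $i\in I_l$ and $\overline D_i\cap A\ne\emptyset$.

*Proof.* Suppose two closed discs $\overline D,\overline{D'}$ meet but have disjoint boundaries. The set $M\setminus D$ is connected, because $M$ and $\partial D$ are. If $\partial D'\subset D$, then $M\setminus D$ misses $\partial D'$ and is not contained in $D'$, so $\overline{D'}\subset D$. Otherwise $\partial D'$ misses $\overline D$, and so $\overline D\subset D'$.

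Thus two closed discs of the same level that meet have intersecting boundaries. This proves part 2, and part 1 for equal levels. For different levels, $S_m$ is connected and has larger diameter than $\overline D_i$, which gives part 1. ∎

For $m\in I_l$ define
$$
J_m=\{i\in I_l\cup I_{l+1}:\overline D_i\cap\overline D_m\ne\emptyset\},\qquad \Gamma_m=\bigcup_{i\in J_m}S_i .
$$
By Lemma 7, $\Gamma_m$ is connected. Choose $x_m\in S_m$ and put
$$
z_m=g(x_m),\qquad R_m=\operatorname{diam}g(\Gamma_m)+r_l,\qquad B_m=B(z_m,R_m).
$$

Connectedness gives $\operatorname{diam}g(\Gamma_m)\le\sum_{i\in J_m}\operatorname{diam}g(S_i)$. The sets $J_m$ have bounded size and bounded overlap, and $\#I_l\le Cr_l^{-n}$. Therefore (6) and (7) give
$$
\sum_mR_m^d<\infty\qquad\text{if }g\in X. \tag{8}
$$
In both cases (a) and (b), $\max_{m\in I_l}R_m\to0$ as $l\to\infty$.

### 3.2. Interpolation

Normalize the functions $\operatorname{dist}(\cdot,M\setminus D_i)$, $i\in I_l$, to obtain a partition of unity $(\chi_i)$ with Lipschitz constants at most $C/r_l$. For a family $w=(w_i)$ of numbers or vectors, set
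$$
\Pi_lw=\sum_{i\in I_l}w_i\chi_i,\qquad \psi_l=\sum_{i\in I_l}z_i\chi_i .
$$
If $g$ is continuous, then $\psi_l\to g$ uniformly. The next lemma is a form of the discrete description of trace spaces; compare Bourdon and Pajot [5].

**Lemma 8.** Let $g\in X$. If $|w_i-w_m|\le CR_m$ for all $m$ and all $i\in J_m$, then $\Pi_lw$ converges in $X$. Moreover, $\psi_l\to g$ in $X$, and $\deg(\psi_l,\cdot)\to\operatorname{Deg}g$ a.e.

*Proof.* Define $\Psi$ on $M\times(0,r_0]$ by $\Psi(\cdot,r_l)=\Pi_lw$ and by affine interpolation between levels. For $m\in I_l$ we have $|\nabla\Psi|\le CR_m/r_l$ on $D_m\times(r_{l+1},r_l)$, a set of measure at most $Cr_l^d$.

By (8), $\Psi\in W^{1,d}$. The same bounds show that $\Psi(x,\max\{t,r_l\})\to\Psi(x,t)$ in $W^{1,d}$. Taking traces at $t=0$ proves the first assertion.

Now take $w_i=z_i$. By (5) and (6), $\|\psi_l-g\|_{L^1}\le C\max_{i\in I_l}\varepsilon_i\to0$, so the limit is $g$. Stokes' theorem and the area formula give
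$$
\|\deg(\psi_l,\cdot)-\deg(\psi_{l+1},\cdot)\|_{L^1}\le C\int_{M\times(r_{l+1},r_l)}|\nabla\Psi|^d .
$$
These bounds are summable, so the degrees converge in $L^1$ and a.e. Their distributional limit is $\operatorname{Deg}g$. ∎

**Lemma 9.** Let $z\notin g(S_m\cup S_{m'})$. Assume either that $g$ is continuous and $M\setminus g^{-1}(z)$ is connected, or that $g\in X$ is unpinched. Then $S_m\cup S_{m'}$ lies in a connected finite union $K$ of grid spheres with $z\notin g(K)$.

*Proof.* In the first case, join $S_m$ to $S_{m'}$ by a path that avoids $g^{-1}(z)$. Apply Lemma 7 to this path at a sufficiently high level.

In the second case, let $\mathcal C$ be the set of indices $i$ such that $S_i\cup S_m$ lies in such a union. Suppose $m'\notin\mathcal C$. Put
$$
w_i=\pm\operatorname{dist}(z,g(S_i)),
$$
with the plus sign exactly when $i\in\mathcal C$.

Fix an index $i'$. If $z\notin g(\Gamma_{i'})$, the signs agree throughout $J_{i'}$. Otherwise $|w_i|\le R_{i'}$ throughout $J_{i'}$. In both cases $|w_i-w_{i'}|\le2R_{i'}$ for $i\in J_{i'}$.

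By Lemmas 8 and 5, $\Pi_lw$ converges in $X$, and in content, to some $w_\infty$. Since $\big||\Pi_lw|-|\psi_l-z|\big|\le C\max_{i\in I_l}R_i$, we have $|w_\infty|=|g-z|$ a.e.

For large $l$, each disc of level $l$ that meets $S_m$ has a boundary that meets $S_m$. The image of that boundary under $g$ stays a fixed distance from $z$. Hence $\Pi_lw\ge c>0$ on $S_m$, with $c$ independent of $l$. In the same way $\Pi_lw\le-c$ on $S_{m'}$.

Both spheres have positive content, so the precise representative of $w_\infty$ takes both signs. It therefore takes both signs on sets of positive measure. This says that $g$ is pinched, a contradiction. ∎

## 4. Separating the bubbles

For each level $L$ choose $k\ge L$ such that $\varphi=\varphi_k$ satisfies $|\varphi-g|<r_L/2$ on all grid spheres of level at most $L$. The objects constructed in this section depend on $L$. Let $E$ and $\sigma_0$ be as in (2), and put
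$$
\Sigma=\varphi(M),\qquad \xi_m=\varphi(x_m).
$$
For $m\in I_L$, we now omit level $L+1$ from $J_m$ and $\Gamma_m$, keeping $B_m$ unchanged. The set $\Gamma_m$ remains connected.

For $A\subset M$, let $N(A)$ be the open $\theta$-neighbourhood of $\varphi(A)$ in $\mathbb R^d$. Since $\varphi$ is injective, we can choose $\theta<r_L/2$ so that any two disjoint sets among the $\overline D_i$ and $S_i$ of level at most $L$ have disjoint neighbourhoods. Note that $N(\Gamma_m)\subset B_m$.

For $i\in I_L$ choose $\zeta_i\in C_c^\infty(N(\overline D_i))$ that equals $1$ near $\varphi(\overline D_i)$ and equals $0$ near $\varphi(M\setminus D_i)\setminus N(S_i)$. Order $I_L$ and put
$$
\rho_i=\zeta_i\prod_{m<i}(1-\zeta_m).
$$
There is an open neighbourhood $V$ of $\Sigma$ on which $\sum\rho_i=1$ and for which $V\cap\operatorname{supp}\mathrm d\zeta_i\subset N(S_i)$ for all $i$.

Mollifying $1_E$, choose $u\in C_c^\infty(\mathbb R^d)$ that equals $1_E$ outside a compact subset of $V$. Then
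$$
\operatorname{supp}(\mathrm d\rho_i\wedge\mathrm du)\subset V\cap N(\overline D_i)\cap\bigcup_{m\in I_L}N(S_m)\subset B_i. \tag{9}
$$

The Poincaré lemma with compact supports [4, §4] says that, on a ball or on $\mathbb R^d$, a closed compactly supported form of degree between $1$ and $d-1$ has a compactly supported primitive. As $d\ge3$, there is a smooth $1$-form $\alpha_i$ with compact support in $B_i$ and $\mathrm d\alpha_i=\mathrm d\rho_i\wedge\mathrm du$. A second application gives $b_i\in C_c^\infty(\mathbb R^d)$ with
$$
\rho_i\,\mathrm du=\alpha_i+\mathrm db_i. \tag{10}
$$
One may think of $b_i$ as the winding number of the bubble carried by cell $i$. Put
$$
v=u-\sum_{i\in I_L}b_i,\qquad\text{so that}\qquad \mathrm dv=\sum_{i\in I_L}\alpha_i. \tag{11}
$$

For $i\in I_L$ and any $m$ of level at most $L$,
$$
B_i\cap N(S_m)=\emptyset\quad\Longrightarrow\quad \mathrm db_i=0\ \text{ on }N(S_m). \tag{12}
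$$
Indeed, the assumption implies $S_i\cap S_m=\emptyset$. By Lemma 7, $\overline D_i\cap S_m=\emptyset$. So both $\rho_i$ and $\alpha_i$ vanish on $N(S_m)$.

**Lemma 10.** Fix $l_0$. For all sufficiently large $L$ there are numbers $c_i$, $i\in I_L$, such that
$$
b_i(\xi_m)=c_i\qquad\text{whenever }m\in I_{l_0}\text{ and }z_i\notin 2B_m. \tag{13}
$$

*Proof.* Suppose not. Then, along a sequence $L\to\infty$, there are fixed $m,m'\in I_{l_0}$ and indices $i=i(L)\in I_L$ with
$$
z_i\notin2B_m\cup2B_{m'},\qquad b_i(\xi_m)\ne b_i(\xi_{m'}).
$$
We may assume that $z_i\to z\in\mathbb R^d\cup\{\infty\}$. Then $z\notin g(S_m\cup S_{m'})$.

Suppose first that $S_m\cup S_{m'}$ lies in a connected finite union $K$ of grid spheres with $z\notin g(K)$. For large $L$ the ball $B_i$ misses $N(K)$. By (12), $b_i$ is constant on $N(K)$, a contradiction.

If $z=\infty$, we can take for $K$ the union of all spheres of level $l_0$. For finite $z$, Lemma 9 supplies $K$ unless we are in case (a) and $g^{-1}(z)$ disconnects $M$.

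In that remaining case we may assume $x_i\to x\in g^{-1}(z)$. Equicontinuity at $x$ gives $\operatorname{diam}\varphi(\overline D_i)\to0$. Thus $\operatorname{supp}\mathrm db_i\subset B_i\cup N(\overline D_i)$ lies in balls that shrink to $z$. Since $b_i$ has compact support, it vanishes outside these balls. But $\xi_m\to z_m\ne z$ and $\xi_{m'}\to z_{m'}\ne z$. Hence $b_i(\xi_m)=b_i(\xi_{m'})=0$ for large $L$, again a contradiction. ∎

## 5. The polynomial identity

Set $\kappa=1/(12\sqrt d)$.

**Proposition 11.** Fix $l_0$, take $L>l_0$ as in Lemma 10, and put $\lambda=-\sum_{i\in I_L}c_i$. Suppose that $a\in\mathbb R^d$ satisfies
$$
R_m\le\kappa|z_m-a|\qquad\text{for all }m\text{ of level at least }l_0. \tag{14}
$$
Then $\nu=\sigma_0\deg(\psi_{l_0},a)$ satisfies
$$
(1+t\nu)^d-1=\nu\big[(1+t(\lambda+1))^d-(1+t\lambda)^d\big]\qquad\text{for all }t\in\mathbb R. \tag{15}
$$

Note that $\lambda$ and $\sigma_0$ do not depend on $a$.

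*Proof.* Translate the target so that $a=0$, and fix $t$. Superscripts denote coordinates. All indices have levels between $l_0$ and $L$, and sums without a stated range run over $I_L$.

**Step 1: locally, one coordinate is constant.** Put
$$
U_m=B(z_m,3\kappa|z_m|)\supset2B_m .
$$
If $B_i$ meets $B_m$, then (14) gives $|z_i-z_m|<\kappa(2|z_m|+|z_i-z_m|)$. Therefore
$$
B_i\cap B_m\ne\emptyset\quad\Longrightarrow\quad z_i\in U_m. \tag{16}
$$

Let $\delta=\frac12\min_m|z_m|>0$. Choose a smooth nondecreasing $H:\mathbb R\to[0,1]$ with $H(0)=\frac12$, equal to $0$ below $-1/(2\sqrt d)$ and to $1$ above $1/(2\sqrt d)$. Define $h:\mathbb R^d\to[0,1]^d$ by
$$
h^j(z)=H\Big(z^j\big/\sqrt{|z|^2+\delta^2}\Big).
$$
Near each point with $|z|\ge\delta$, some coordinate of $h$ is identically $0$ or $1$. At such points we also have $(h(z)-(\frac12,\dots,\frac12))\cdot z>0$. So $h$ has degree one over the open unit cube, and
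$$
\det\nabla h=0\ \text{ outside }B(0,\delta),\qquad\int_{\mathbb R^d}\det\nabla h=1. \tag{17}
$$

Choose $j(m)$ with $|z_m^{j(m)}|\ge|z_m|/\sqrt d$. For $z\in U_m$ we have
$$
|z^{j(m)}|\ge\frac{3|z_m|}{4\sqrt d},\qquad\sqrt{|z|^2+\delta^2}\le\frac32|z_m|.
$$
Thus $h^{j(m)}$ is constant on $U_m$. Its value is $1$ or $0$, according to the sign of $z_m^{j(m)}$.

Define smooth compactly supported maps
$$
f=\sum_i h(z_i)\rho_i,\qquad\gamma=\sum_i\big(h(z_i)-h\big)b_i .
$$
For $j=j(m)$, on $N(\Gamma_m)$ we have
$$
\mathrm d\gamma^j=\sum_i\big(h^j(z_i)-h^j(z_m)\big)\,\mathrm db_i .
$$
If $B_i$ meets $B_m$, the coefficient vanishes by (16). Otherwise $\mathrm db_i=0$ there by (12). Hence
$$
h^{j(m)}\text{ and }\gamma^{j(m)}\text{ are constant on }N(\Gamma_m). \tag{18}
$$

For $\tau\in\{0,1\}$ put
$$
w_i(\tau)=(1+t\tau)h(z_i)+t\gamma(\xi_i),\qquad\Phi_\tau=\sum_i w_i(\tau)\rho_i .
$$
Here $w_i(\tau)$ is defined at all levels from $l_0$ to $L$. Note that $\Phi_1=\Phi_0+tf$.

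For $i\in J_m$ we have $z_i\in B_m$ and $\xi_i\in N(\Gamma_m)$. With $j=j(m)$, it follows that
$$
h^j(z_i)=h^j(z_m),\qquad w_i^j(\tau)=w_m^j(\tau)\qquad\text{for }i\in J_m. \tag{19}
$$
In particular, for $m\in I_L$ and $j=j(m)$,
$$
f^j=h^j(z_m),\qquad\Phi_\tau^j=w_m^j(\tau)\qquad\text{on }V\cap N(\overline D_m). \tag{20}
$$
These open sets cover $V$.

**Step 2: a functional evaluated at two maps.** For smooth $Q:\mathbb R^d\to\mathbb R^d$ define
$$
T(Q)=\int_{\mathbb R^d}\Big[\bigwedge_{j=1}^d(\mathrm dQ^j-tf^j\mathrm du)-\bigwedge_{j=1}^d\mathrm dQ^j\Big].
$$
We evaluate it at
$$
P=(1+tu)h+t\gamma\qquad\text{and}\qquad\widehat P=\Phi_0+tuf.
$$

We can write $P=(1+tv)h+t\sum_i h(z_i)b_i$. Then (10) and (11) give
$$
\mathrm dP^j-tf^j\mathrm du=(1+tv)\,\mathrm dh^j+t\sum_i\big(h^j-h^j(z_i)\big)\alpha_i. \tag{21}
$$
On $B_m$, for $m\in I_L$, both the form (21) and $\mathrm dh^j$ vanish for $j=j(m)$, by (16). Outside these balls every $\alpha_i$ vanishes. So the wedge product of the forms (21) equals $(1+tv)^d\bigwedge_j\mathrm dh^j$ everywhere.

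The balls $B_i$ miss $B(0,\delta)$, so $v$ is constant there by (11). Also $P-h$ has compact support, so $\int\det\nabla P=1$. From (17) we obtain
$$
T(P)=(1+tv(0))^d-1. \tag{22}
$$

For the second map,
$$
\mathrm d\widehat P^j-tf^j\mathrm du=(1-u)\,\mathrm d\Phi_0^j+u\,\mathrm d\Phi_1^j .
$$
On $V$, the wedge product of these forms vanishes by (20), and so do $\det\nabla\Phi_0$ and $\det\nabla\Phi_1$. Outside $V$ we have $u=1_E$. The maps $\widehat P$ and $\Phi_0$ have compact support, so their Jacobians have integral zero over $\mathbb R^d$. Therefore
$$
T(\widehat P)=\int_E\det\nabla\Phi_1-\int_E\det\nabla\Phi_0. \tag{23}
$$

**Step 3: $T(P)=T(\widehat P)$.** Since $\mathrm du\wedge\mathrm du=0$,
$$
T(Q)=-t\sum_{j=1}^d\int\mathrm dQ^1\wedge\dots\wedge(f^j\mathrm du)\wedge\dots\wedge\mathrm dQ^d,
$$
where $f^j\mathrm du$ replaces the $j$-th factor.

Replace the coordinates of $P$ by those of $\widehat P$ one at a time. After an integration by parts, replacing coordinate $k$ changes $T$ by a sum, over $j\ne k$, of terms
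$$
\pm t\int(P^k-\widehat P^k)\,\mathrm df^j\wedge\mathrm du\wedge\bigwedge_{e\ne j,k}\mathrm dQ^e,
\qquad Q^e\in\{P^e,\widehat P^e\}.
$$
We show that each integrand vanishes identically.

Consider a point where $\mathrm df^j\wedge\mathrm du\ne0$. By (9), it lies in $V\cap N(S_m)$ for some $m\in I_L$. Put $e=j(m)$. By (20), $f^e$ is constant near the point, so $e\ne j$. By (18) and (20), near the point
$$
P^e=\widehat P^e=w_m^e(0)+tu\,h^e(z_m).
$$
If $e=k$, the first factor of the integrand vanishes. If $e\ne k$, then $\mathrm du\wedge\mathrm dQ^e=0$. This proves $T(P)=T(\widehat P)$.

**Step 4: computing the integrals in (23).** For a continuous $F:M\to\mathbb R^d$ whose image lies in finitely many hyperplanes, put
$$
\operatorname{Vol}F=\int_{\mathbb R^d}\deg(F,z)\,dz .
$$
The integrand takes finitely many values and has bounded support. For $c\in\mathbb R^d$ and $s\in\mathbb R$ we have $\operatorname{Vol}(c+sF)=s^d\operatorname{Vol}F$.

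Say that $F$ and $F'$ *match at level $l$* if, for each $m\in I_l$, their $j(m)$-th coordinates equal the same constant on $D_m$. The linear homotopy between such maps stays in finitely many hyperplanes. So matching maps have the same volume.

By (19) and (20), $\Phi_\tau\circ\varphi$ matches $\Pi_Lw(\tau)$ at level $L$. By (19), $\Pi_{l+1}w(\tau)$ matches $\Pi_lw(\tau)$ at level $l$, for $l_0\le l<L$. The area formula and (2) now give
$$
\int_E\det\nabla\Phi_\tau=\sigma_0\operatorname{Vol}(\Phi_\tau\circ\varphi)=\sigma_0\operatorname{Vol}\big(\Pi_{l_0}w(\tau)\big). \tag{24}
$$

Let $m\in I_{l_0}$ and $j=j(m)$. A nonzero term in the sum defining $\gamma^j(\xi_m)$ has $z_i\notin U_m$, so (13) applies to it. With $\mu=\sum_i c_ih(z_i)$, we get
$$
\gamma^j(\xi_m)=\mu^j+\lambda h^j(z_m).
$$
Consequently $\Pi_{l_0}w(\tau)$ matches, at level $l_0$, the map
$$
t\mu+(1+t(\lambda+\tau))G,\qquad\text{where }G=\sum_{i\in I_{l_0}}h(z_i)\chi_i .
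$$

By (19), $G$ takes values in the boundary of the unit cube. On $D_m$, the functions $G^{j(m)}-\frac12$ and $\psi_{l_0}^{j(m)}$ have the same strict sign, because $\psi_{l_0}(D_m)\subset B_m$. Thus $0\notin\psi_{l_0}(M)$, and a linear homotopy shows that $G$ has degree $\deg(\psi_{l_0},0)$ over the open cube. Hence $\sigma_0\operatorname{Vol}G=\nu$, and (24) becomes
$$
\int_E\det\nabla\Phi_\tau=\nu\,(1+t(\lambda+\tau))^d .
$$

Combining this with (22), (23) and Step 3, we obtain
$$
(1+tv(0))^d-1=\nu\big[(1+t(\lambda+1))^d-(1+t\lambda)^d\big].
$$
The numbers $v(0)$, $\nu$ and $\lambda$ do not depend on $t$. Comparing coefficients of $t$ gives $v(0)=\nu$, which proves (15). ∎

## 6. Proofs of the positive results

**Proof of Theorem 2.** Assume first (a) or (b). If $\nu\ne0$ in (15), the coefficients of $t^2$ and $t^3$ give
$$
\nu=2\lambda+1,\qquad\nu^2=3\lambda^2+3\lambda+1=\frac{3\nu^2+1}{4}.
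$$
Hence $\nu=\pm1$, and the sign does not depend on $a$.

Call $a$ *admissible* if (14) holds for some $l_0$. Given two admissible points, Proposition 11 applies to both for every large $l_0$. So the degrees of $\psi_{l_0}$ at these two points lie in $\{0,\pm1\}$ and do not have opposite signs.

If $g$ is continuous, every $a\notin g(M)$ is admissible, and $\psi_l\to g$ uniformly. This proves assertion 1.

If $g\in X$, then $\sum_m|B(z_m,R_m/\kappa)|<\infty$ by (8). By the Borel–Cantelli lemma, almost every $a$ is admissible. Lemma 8 then proves assertion 2.

In case (c), each $\varphi_k$ lies in $X$ and satisfies (a), using a constant sequence. Along a subsequence, therefore, $\operatorname{Deg}\varphi_k\in\{0,\sigma\}$ a.e. with one fixed sign $\sigma$. Convergence in distributions gives $0\le\sigma\operatorname{Deg}g\le1$ a.e. Since $\operatorname{Deg}g$ is integer-valued, the proof is complete. ∎

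**Proof of Theorem 1.** In both cases $g\in X$. By the area formula, there is a set $\Omega_0\subset\Omega$ of full measure such that $\mathcal N(z)=\#\{x\in\Omega_0:y(x)=z\}$ satisfies
$$
\int_\Omega\phi(y)\det\nabla y=\int_{\mathbb R^d}\phi\,\mathcal N \tag{25}
$$
for all bounded Borel functions $\phi$. We claim that $\mathcal N=\operatorname{Deg}g$ a.e. In case (I) this is (3).

In case (II), approximate $g$ in $W^{1,n}(M)$, and hence in $X$, by Lipschitz maps $g_k$. By Stokes' theorem, the right side of (1) for $g_k$ equals $\int\operatorname{div}Z\,\operatorname{Deg}g_k$. Both expressions pass to the limit. Together with (1) and (25), this gives
$$
\int(\mathcal N-\operatorname{Deg}g)\operatorname{div}Z=0\qquad\text{for all }Z\in C_c^1 .
$$
So the integrable function $\mathcal N-\operatorname{Deg}g$ is constant, and therefore zero.

Theorem 2 now shows that $\{\mathcal N\ge2\}$ is a null set. Its preimage is null by (25), because $\det\nabla y>0$ a.e. The map $y$ is injective on the rest of $\Omega_0$. ∎

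**Proof of Corollary 3.** In case 1 the traces are bounded in $W^{s,q}(M)$ with $s=1-1/q$, and $sq=q-1>n-1$. In case 2 they are bounded in $W^{s,q}(M)$ for every $s<1$, and we choose $s$ with $sq>n-1$. In both cases they converge in $L^1(M)$ by compactness. Lemma 5 gives convergence in content, so (H) holds with (b). ∎

Theorem 2 also applies to a weak $W^{1,d-1}$ limit $f$ of homeomorphisms. By Fubini's theorem and Fatou's lemma, on almost every sphere with a given centre a subsequence converges weakly in $W^{1,d-1}$. On each such sphere, either $f$ is pinched or its degree takes values in $\{0,\sigma\}$. Thus large degrees, such as those in [2], can arise only through pinching.

## 7. Proof of Theorem 4

Both examples use an axially symmetric bubble, in the spirit of Conti and De Lellis [6].

### Example 1

Write $x=r(\omega\sin\vartheta,-\cos\vartheta)$ with $\omega\in S^{d-2}$. Let $\Omega$ be the half-shell $\frac12<r<3$, $0\le\vartheta<\frac\pi2$. Define
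$$
y(x)=\Big(\big(r+\tfrac1r\big)\,\omega\sin2\vartheta,\ -\big(r-\tfrac1r\big)\cos2\vartheta\Big).
$$
This map is smooth on $\overline\Omega$. Its Jacobian in a meridian half-plane is
$$
2\big[(1-r^{-2})^2\sin^22\vartheta+(1+r^{-2})^2\cos^22\vartheta\big],
$$
and its stretch in the $\omega$-directions is positive in $\Omega$. Thus $\det\nabla y>0$ a.e.

The points $(r,\vartheta,\omega)$ and $(1/r,\frac\pi2-\vartheta,\omega)$ have the same image when $\frac12<r<2$ and $0<\vartheta<\frac\pi2$. So $y$ is not injective a.e.

Let $(\varrho,s)$ denote distance from the axis and height. The profile of $g=y|_M$ has three consecutive parts:

- the half-ellipse with semi-axes $\frac{10}3,\frac83$, from $(0,-\frac83)$ to $(0,\frac83)$, which is the image of $r=3$;
- the segment of the axis from $(0,\frac83)$ down to $(0,-\frac32)$, which is the image of $\vartheta=\frac\pi2$;
- the half-ellipse with semi-axes $\frac52,\frac32$, from $(0,-\frac32)$ to $(0,\frac32)$, which is the image of $r=\frac12$.

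The last endpoint is the image of $x_0=-\frac12e_d$. For small $\varepsilon>0$ we modify this profile in two steps.

First add $\varepsilon\chi$ to $\varrho$, where $\chi=(4\vartheta/\pi-1)_+$. The middle segment moves to $\varrho=\varepsilon$. Since $\sin2\vartheta\ge1-\chi$ on $[\frac\pi4,\frac\pi2]$, the two adjacent quarter-ellipses now lie in $\varrho>\varepsilon$, apart from their junctions with the segment.

Next, stop the last quarter of the inner ellipse when it reaches $\varrho=2\varepsilon$. Continue vertically upward to the ellipse with semi-axes $3,2$. Follow that ellipse through $(3,0)$ to $(0,-2)$. Parametrize this new arc with constant speed over the deleted parameter interval, which corresponds to a cap about $x_0$ of radius comparable to $\varepsilon$.

The new ellipse lies strictly between the other two. The new arc crosses $\varrho=\varepsilon$ only near height $-2$, which is below the middle segment. So the modified profile is a simple arc that meets the axis only at its endpoints. Rotating it gives an embedding
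$$
\varphi_\varepsilon=g+\varepsilon(\chi\omega,0)+\beta_\varepsilon .
$$
Here $\beta_\varepsilon$ is supported in the cap, uniformly bounded, and $C/\varepsilon$-Lipschitz.

Extend $\beta_\varepsilon$ radially from the inner hemisphere with the factor $(1-(r-\frac12)/\varepsilon)_+$, and put
$$
y_\varepsilon=y+\varepsilon(\chi\omega,0)+\beta_\varepsilon .
$$
The support of $\beta_\varepsilon$ lies in $B(x_0,C\varepsilon)$. Therefore $y_\varepsilon$ is bounded in $W^{1,d}(\Omega)$, its trace is bounded in $W^{1,d-1}(M)$, and $y_\varepsilon\to y$ locally uniformly off $x_0$. This proves assertion 1.

### Example 2

We cut Example 1 along $\{x_1=0\}$ and insert a slab. Put
$$
\eta(x)=\max\{-1,\min\{x_1,1\}\}\,e_1,\qquad\pi(x)=x-\eta(x),\qquad\widetilde\Omega=\pi^{-1}(\Omega).
$$
Thus
$$
\widetilde\Omega=\{x:\tfrac12<\operatorname{dist}(x,[-e_1,e_1])<3,\ x_d<0\}.
$$
This is a Lipschitz domain, and its boundary $\pi^{-1}(M)$ is a topological $(d-1)$-sphere.

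For a map $F$, write $\widetilde F=F\circ\pi+\eta$. On $\{x_1>1\}$ and on $\{x_1<-1\}$, the map $\widetilde y$ is a translate of $y$. On $\{|x_1|<1\}$, it is the product of the identity with the same map in one dimension less. Hence $\widetilde y$ is Lipschitz, has positive Jacobian a.e., and is not injective a.e.

For $F=g$ or $F=\varphi_\varepsilon$, the first coordinate of $F(x)$ is a nonnegative multiple of $x_1$. It follows that
$$
\eta\circ\widetilde F=\eta,\qquad\pi\circ\widetilde F=F\circ\pi. \tag{26}
$$
In particular, $\widetilde\varphi_\varepsilon$ is injective.

A nonempty fibre of $g$ is either a point or a round $(d-2)$-sphere about the axis, in one case together with $x_0$. By (26), each fibre of $\widetilde g$ is a translate of the intersection of such a fibre with $\{x_1\ge0\}$, $\{x_1=0\}$ or $\{x_1\le0\}$. It is therefore a point, a closed $(d-2)$-disc or a $(d-3)$-sphere, with at most one additional point. By Alexander duality, none of these sets disconnects a $(d-1)$-sphere.

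Finally, $\beta_\varepsilon\circ\pi$ is $C/\varepsilon$-Lipschitz and is supported within distance $C\varepsilon$ of the segment $\pi^{-1}(x_0)$. That neighbourhood has volume $O(\varepsilon^{d-1})$ and meets the boundary in area $O(\varepsilon^{d-2})$. So $\widetilde y_\varepsilon$ is bounded in $W^{1,d-1}(\widetilde\Omega)$, its trace is bounded in $W^{1,d-2}(\partial\widetilde\Omega)$, and it converges to $\widetilde y$ locally uniformly off the segment. This proves assertion 2. ∎
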